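\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\bk}{{\boldsymbol{k}}}
\newcommand{\one}{{\boldsymbol{1}}}
\newcommand{\ec}{\prec_{\exists}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\RV}{\operatorname{RV}}
\newcommand{\rv}{\operatorname{rv}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{Extremality of Maximal Valued Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$ and residue characteristic larger than $n((n+1)!)^2$, we
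determine the maximal valued fields over which every polynomial in $n$
variables attains a largest value on the valuation ring. No perfectness is
assumed. For additive polynomials we prove optimal approximation in all
maximal fields of positive characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A valued field $\ca{K}=(K,\Gamma,\bk;v)$ with valuation ring $\ca{O}_v$ will
be called {\em $n$-extremal} if for every $f\in K[X_1,\dots,X_n]$ the set
\[\{v(f(a)) : a\in\ca{O}_v^n\}\subseteq\Gamma\cup\{\infty\}\]
has a largest element. It is {\em extremal} if this holds for all $n$. The
notion goes back to Ershov and was given this form by Azgin, Kuhlmann and Pop
\cite{AKP}. They showed that a nontrivially valued extremal field is
algebraically complete (that is, henselian and defectless), and that either
$\Gamma$ is a $\Z$-group, or $\Gamma$ is divisible and $\bk$ is large.

The best converse so far is due to Anscombe and Kuhlmann
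\cite[Theorem~1.1]{AK}; see also the survey \cite{Ku25}. In positive residue
characteristic it requires that $\Gamma\simeq\Z$ in the first case and that
$\bk$ be perfect in the second. Beyond these cases algebraic completeness is
not enough: for every prime $p$, the proof of \cite[Theorem~1.3]{AKP} gives
counterexamples with a polynomial of degree $p$ in two variables. Anscombe and
Kuhlmann conjectured that the full converse holds for {\em maximal} fields,
those without proper immediate extensions. These include all power series
fields $\bk((t^\Gamma))$.

We prove the conjecture for each fixed number of variables, outside an
explicit finite set of residue characteristics. Set
\[c(n):=n\,\big((n+1)!\big)^2.\]

\begin{theorem}\label{main}
Let $n\geq 3$, and let $\ca{K}=(K,\Gamma,\bk;v)$ be a nontrivially valued
maximal field whose residue characteristic is $0$ or larger than $c(n)$. Then
$\ca{K}$ is $n$-extremal if and only if
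\begin{itemize}
\item[(i)] $\Gamma$ is a $\Z$-group, or
\item[(ii)] $\Gamma$ is divisible and $\bk$ is large.
\end{itemize}
Sufficiency also holds for $n=1,2$. Instead of being maximal, it is enough
that $\ca{K}$ be existentially closed in one of its maximal immediate
extensions.
\end{theorem}

The residue field may have any degree of imperfection, the value group may
have any rank, and the characteristic may be mixed. The essential point is
that $c(n)$ does not depend on the degree of the polynomial. A bound depending
also on the degree follows from \cite{AKP} by compactness, for all henselian
fields. The counterexamples just mentioned show that for those fields the
dependence cannot be removed.

In these counterexamples, the polynomial is additive up to a constant. For
such polynomials we prove the conjecture in every positive characteristic and
any number of variables, and with no condition on $\Gamma$ or $\bk$.

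\begin{theorem}\label{add}
Let $\ca{K}$ be a maximal field of positive characteristic,
$f\in K[X_1,\dots,X_n]$ an additive polynomial, and $D=\ca{O}_v$ or $D=K$.
Then $f(D^n)$ is spherically complete. It has the optimal approximation
property: for each $c\in K$, the set $\{v(f(a)-c):a\in D^n\}$ has a largest
element.
\end{theorem}

Optimal approximation was known for $\F_q((t))$ \cite{DK}, for tame fields
\cite{Du}, and for extremal fields of finite degree of imperfection \cite{AK}.
For general maximal fields it was known under an extra hypothesis on $f$,
namely pseudo directness \cite{Ku01}.

Theorem~\ref{main} rests on an embedding theorem (Theorem~\ref{emb}), which
also gives the following result.

\begin{theorem}\label{ake}
Let $F|K$ be an extension of valued fields of transcendence degree at most
$n$, with residue characteristic $0$ or larger than $c(n)$. Assume that
$Kv\ec Fv$.
\begin{itemize}
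\item[a)] If $K$ is maximal and $vK\ec vF$, then $K\ec F$ as valued fields.
\item[b)] If $K$ is large and trivially valued, then $K\ec F$ as fields.
\end{itemize}
\end{theorem}

For $Fv=K$, and without our restriction on the characteristic, assertion b) is
the open hypothesis (R4) of \cite{ADF}. It was known for perfect $K$
\cite{Ku04}, for $n\leq 3$ by resolution of singularities \cite{CP}, and for
function fields after a finite purely inseparable constant extension
\cite{KK}. An application to decidability is given in Section~\ref{further}.

Our results do not settle the whole conjecture. For a fixed positive residue
characteristic, the case of arbitrary polynomials in arbitrarily many
variables remains open.

\medskip
The starting point of the proof is an idea of Albanese, which Abhyankar used
for threefolds (see \cite{Cu}): the ratio of the degree of a linear system to
its dimension controls multiplicities. In Section~\ref{tubes} we obtain such a
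bound over a maximal field by means of valuation bases, and it holds for all
subvarieties at once. In Section~\ref{sectemb} we apply it to a variety and to
a ramification divisor on it. This removes wild ramification from an induction
along a fibration in curves, a type of induction familiar from \cite{Te}.
Theorems~\ref{main} and~\ref{ake} are deduced in Section~\ref{sectchar}.
Theorem~\ref{add} has an independent proof, given in Section~\ref{sectadd}.

\section{Preliminaries}

For a valued field $E$ we write $vE$, $Ev$, $\ca{O}_E$ and $\fr{m}_E$ for its
value group, residue field, valuation ring and valuation ideal. Further, $E^h$
is its henselization and $\tilde E$ its algebraic closure. The symbol $\ec$
means ``existentially closed in''. A {\em $\Z$-group} is an ordered group
elementarily equivalent to $\Z$. A field $k$ is {\em large} if and only if
$k\ec k((t))$ \cite{Pop}. By {\em saturated} we mean $\lambda$-saturated for
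an uncountable $\lambda$ exceeding the cardinalities of the fields to be
embedded.

Throughout, $p$ is the residue characteristic. If it is $0$, then all
inequalities ``$m<p$'' are to be read as true and ``pro-$p$'' means trivial.

We set $\RV(E):=E^\times/(1+\fr{m}_E)$, with quotient map $\rv$, which we
apply to tuples coordinatewise. There is an exact sequence
\[1\to Ev^\times\to\RV(E)\to vE\to 0.\]
An {\em $\RV$-embedding} $\RV(E)\to\RV(E')$ is a group homomorphism that
induces a field embedding $Ev\to E'v$ and an embedding of ordered groups
$vE\to vE'$. For the use of such structures in embedding lemmas, see
\cite{Ku94}. In this language, the basic facts of ramification theory
\cite[Chapter~5]{EP} take the following form.

\begin{theorem}\label{ram}
If $E$ is henselian, then $\Aut(\tilde E|E)$ maps onto the group of
$\RV$-automorphisms of $\RV(\tilde E)$ over $\RV(E)$, and the kernel is a
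pro-$p$ group.
\end{theorem}

Nonzero elements $u_1,\dots,u_N$ of a valued extension of $K$ are {\em
valuation independent} if $v(\sum c_ju_j)=\min_j v(c_ju_j)$ for all
$c_j\in K$. A basis with this property is a {\em valuation basis}. We use
maximality through the next theorem; see \cite{Ka} and \cite{CKR}.

\begin{theorem}\label{basis}
A maximal field $K$ is spherically complete, henselian and defectless. In a
finite-dimensional $K$-subspace of a valued extension of $K$, every valuation
independent subset extends to a valuation basis.
\end{theorem}

\begin{definition}
An extension $F|K$ of valued fields is {\em admissible} if $K$ is maximal,
$Fv|Kv$ is separable and $vF/vK$ is torsion free.
\end{definition}

If $F|K$ is admissible, then so is every subextension of $F^h|K$.

\begin{lemma}\label{frob}
In an admissible extension $F|K$ of characteristic $p>0$, the $p$-th powers of
valuation independent elements are valuation independent. In particular, $F|K$
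is separable.
\end{lemma}

\begin{proof}
Group the elements according to their values modulo $vK$. As $vF/vK$ is
torsion free, taking $p$-th powers does not change the grouping. So it
suffices to treat one group, and we may assume that its members $u_j$ have
equal values. Valuation independence then says that the residues of the
$u_j/u_1$ are linearly independent over $Kv$. This passes to $p$-th powers
because $Fv|Kv$ is separable. The last assertion follows from
Theorem~\ref{basis} and MacLane's criterion.
\end{proof}

The following two lemmas are standard, and we include their proofs.

\begin{lemma}\label{pair}
Let $F$ and $\Omega$ be valued extensions of $K$, with $vF/vK$ torsion free
and $\Omega$ saturated. Any two embeddings $Fv\to\Omega v$ over $Kv$ and
$vF\to v\Omega$ over $vK$ are induced by an $\RV$-embedding
$\RV(F)\to\RV(\Omega)$ over $\RV(K)$.
\end{lemma}

\begin{proof}
The map is prescribed on $\RV(K)\cdot Fv^\times$. By saturation it suffices to
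extend it to subgroups that are finitely generated over this one. Their
quotients by $\RV(K)\cdot Fv^\times$ lie in $vF/vK$ and are therefore free.
Send representatives of a basis to any elements of the prescribed values.
\end{proof}

\begin{lemma}\label{lift}
Let $L$ and $\U$ be valued extensions of $E$, with $\U$ algebraically closed,
nontrivially valued and saturated. Every $\RV$-embedding
$\sigma:\RV(L)\to\RV(\U)$ over $\RV(E)$ is induced by an embedding $L\to\U$ of
valued fields over $E$.
\end{lemma}

\begin{proof}
Extend $\sigma$ first to $\RV(L)\cdot\tilde Lv^\times$ and then, using that
$\RV(\U)$ is divisible, to $\RV(\tilde L)$. So we may assume that $L$ is
algebraically closed. By Zorn's Lemma we may assume that $E$ is a maximal
subfield on which an embedding inducing $\sigma$ has been found.

Take any valued embedding $\tilde E\to\U$ over $E$. The map it induces on
$\RV(\tilde E)$ has the same image as $\sigma$, namely the elements having a
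positive power in $\RV(E)\cdot\widetilde{Ev}{}^\times$. By Theorem~\ref{ram}
for $E^h$, we can correct the embedding so that it induces $\sigma$. Hence
$E=\tilde E$.

Suppose $x\in L^\times$ has value outside $vE$, or has value $0$ and residue
outside $Ev$. Sending $x$ to any $x'$ with $\rv x'=\sigma(\rv x)$ gives an
embedding of $E(x)$ that induces $\sigma$, a contradiction. Hence
$\RV(L)=\RV(E)$, and any valued embedding of $L$ over $E$ will do. One exists
by quantifier elimination for algebraically closed valued fields.
\end{proof}

\section{Properties of tubes}\label{tubes}

Let $X\subseteq\A^N$ be a closed subscheme of pure dimension $r$ over a valued
field $E$, with coordinate functions $x_1,\dots,x_N$. By $\deg X$ we mean the
degree of its schematic closure in $\mathbb{P}^N$. For $a\in(E^\times)^N$, let
$\ca{X}$ be the spectrum of the $\ca{O}_E$-subalgebra of $E[X]$ generated by
the $x_j/a_j$, and let $X_a\subseteq\A^N_{Ev}$ be its special fibre.

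The scheme $\ca{X}$ is flat over $\ca{O}_E$, and $X_a$ is empty or of pure
dimension $r$ \cite[14.3.10]{EGA}. Moreover, $X_a$ is the affine part of a
projective scheme of dimension $r$ and degree $\deg X$. Indeed, the flat
closure in $\mathbb{P}^N$ has free graded pieces, so its two fibres have the
same Hilbert polynomial.

\begin{definition}
The {\em tube} $T(X,a)$ consists of the points $x$ of $X$, in valued
extensions of $E$, with $\rv x=\rv a$. We denote by $\mu(X,a)$ the
multiplicity of $X_a$ at $\one=(1,\dots,1)$; it is $0$ if $\one\notin X_a$.
\end{definition}

The formation of $X_a$ commutes with extensions of $E$ and depends only on
$\rv a$. Hence the same is true of $\mu(X,a)$. If $\mu(X,a)=0$, then the tube
is empty.

\begin{lemma}\label{points}
Let $Y\subseteq\mathbb{P}^N$ be a closed subscheme of dimension $r$ over an
algebraically closed field. If $P_1,\dots,P_s$ are linearly independent points
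at which $Y$ has dimension $r$, then the multiplicities of $Y$ at these points
add up to at most $(r+1)\deg Y$.
\end{lemma}

\begin{proof}
Take the $P_i$ as coordinate points. A suitable one-parameter group of
diagonal matrices degenerates $Y$ flatly to a scheme $Y_0$ defined by a
monomial ideal, and it fixes the $P_i$. The length of each infinitesimal
neighbourhood of $P_i$ is upper semicontinuous in this family. So the
multiplicities do not drop in passing to $Y_0$. The $r$-dimensional cycle of
$Y_0$ is a sum of $\deg Y$ coordinate $r$-planes, with repetitions, and the
multiplicity at $P_i$ counts those through $P_i$. Each such plane contains
$r+1$ coordinate points.
\end{proof}

\begin{proposition}\label{bound}
Let $F|K$ be admissible and $u=(u_1,\dots,u_N)\in F^N$ valuation independent
over $K$. For every closed subscheme $X\subseteq\A^N_K$ of pure dimension $r$,
\[\mu(X,u)\>\leq\>\frac{(r+1)\deg X}{N}\>.\]
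\end{proposition}

\begin{proof}
Take $\U\supseteq F$ as in Lemma~\ref{lift}, with residue field $\kappa$. For
$s\in\Aut(\kappa|Kv)$, Lemma~\ref{pair} gives an $\RV$-embedding
$\sigma_s:\RV(F)\to\RV(\U)$ over $\RV(K)$ which induces $s$ on $Fv$ and the
identity on $vF$. For a homomorphism $\chi:vF/vK\to\kappa^\times$, the map
$\rho\mapsto\chi(v\rho)\sigma_s(\rho)$ is another such embedding. By
Lemma~\ref{lift} it comes from a valued $K$-embedding $\iota:F\to\U$.

Since $X$ is defined over $K$, we have $\mu(X,\iota u)=\mu(X,u)$. On the other
hand, $\mu(X,\iota u)$ is the multiplicity of $X_u$ at the residue of
$(\iota u_j/u_j)_j$, that is, at
\[z(s,\chi):=\Big(\chi(vu_j)\,\frac{\sigma_s(\rv u_j)}{\rv u_j}\Big)_j
\in\kappa^N.\]
In view of Lemma~\ref{points}, it suffices to show that these points span
$\kappa^N$.

Suppose that $\sum_j\lambda_jz_j(s,\chi)=0$ for all $s$ and $\chi$. The $\chi$
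separate the elements of the torsion free group $vF/vK$. By linear
independence of characters, the relation therefore remains true when $j$ is
restricted to the indices for which $vu_j$ lies in a given coset of $vK$. Fix
one such index $i$. For each such $j$ choose $c_j\in K$ with $v(c_ju_j)=vu_i$,
and let $\zeta_j$ be the residue of $c_ju_j/u_i$. After division by
$z_i(s,\chi)$ the relation reads
\[\sum_j(\lambda_j/\zeta_j)\,s(\zeta_j)=0
\quad\mbox{for all } s\in\Aut(\kappa|Kv).\]
The span of the vectors $(s(\zeta_j))_j$ is stable under $\Aut(\kappa|Kv)$, so
it is defined over the perfect hull of $Kv$. The $\zeta_j$ are linearly
independent over $Kv$, and by separability also over its perfect hull. Thus
this span is the whole space, and all $\lambda_j$ vanish.
\end{proof}

We now study projections of tubes. Let $C$ be an algebraically closed valued
field with valuation ring $\ca{O}$, valuation ideal $\fr{m}$ and residue field
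$\kappa$. Let $\Lambda_r$ be the henselization of $\ca{O}[Z_1,\dots,Z_r]$ at
$(\fr{m},Z_1,\dots,Z_r)$. It is a strictly henselian normal domain, and
$\fr{p}:=\fr{m}\Lambda_r$ is a prime ideal. The localization
$(\Lambda_r)_{\fr{p}}$ is ind-\'etale over the valuation ring of the Gauss
valuation. Hence it is a valuation ring with value group $vC$.

\begin{definition}
Let $X$ have pure dimension $r$. A tuple $y=(y_1,\dots,y_r)$ of Laurent
monomials $y_i=\prod_jx_j^{n_{ij}}$ is {\em transversal} for $(X,a)$ if the
linear forms $\ell_i=\sum_jn_{ij}X_j$ have no common nontrivial zero on the
tangent cone of $X_a$ at $\one$.
\end{definition}

Here zeros are taken over the algebraic closure. We view $y$ as a morphism to
$\A^r$ from the open part $X^\circ$ of $X$ where no coordinate vanishes. Note
that $\ell_i$ is the linear part of $y_i/y_i(a)-1$ at $\one$.

\begin{lemma}\label{finite}
Let $X$ and $a$ be given over $C$, with $\mu:=\mu(X,a)>0$, and let $y$ be
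transversal. Let $R$ be the henselization of the local ring of $\ca{X}$ at
$\one\in X_a$.
\begin{itemize}
\item[a)] The map $Z_i\mapsto y_i/y_i(a)-1$ makes $R$ a finite
$\Lambda_r$-module of generic rank $\mu$.
\item[b)] Let $b\in C^r$ with $\rv b=\rv y(a)$, and let $T_b$ be the set of
points of the tube above $b$. They are isolated in the fibre $y^{-1}(b)$. If
$y$ is flat at these points, then the lengths of the fibre at them add up to
$\mu$.
\item[c)] Suppose also that $X$ is defined over $K\subseteq C$, that
$b_1,\dots,b_r$ are algebraically independent over $K$, and that $\mu<p$. Then
$T_b$ has at most $\mu$ points, and they are separable algebraic over $K(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
a): By transversality, the images of the $Z_i$ generate a reduction of the
maximal ideal of $R/\fr{m}R$. In particular our map is quasi-finite at $\one$.
By Zariski's Main Theorem, $R$ is finite over $\Lambda_r$, and $\Spec R$ is
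open in the pullback to $\Spec\Lambda_r$ of a neighbourhood of $\one$ in
$\ca{X}$ \cite[18.5.11]{EGA}. As $R$ is flat over $\ca{O}$, the finite module
$R_{\fr{p}}$ over the valuation ring $(\Lambda_r)_{\fr{p}}$ is torsion free,
hence free. Its rank is the generic rank of $R/\fr{m}R$ over the regular local
ring $\Lambda_r/\fr{p}$. This is the multiplicity of the ideal
$(Z_1,\dots,Z_r)$ in $R/\fr{m}R$, which equals $\mu$ because the ideal is a
reduction.

b): Let $\fr{q}$ be the kernel of the map $\Lambda_r\to\ca{O}$ given by
$Z_i\mapsto b_i/y_i(a)-1$. The fibre of $\Spec R$ over $\fr{q}$ is the open
part of $y^{-1}(b)$ consisting of the points that specialize to $\one$, that
is, of $T_b$. Under the flatness assumption, $R_{\fr{q}}$ is finite and flat
over the local domain $(\Lambda_r)_{\fr{q}}$. So it is free of rank $\mu$.

c): Generic flatness over $K$ shows that b) applies. The fibre is defined over
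$K(b)$. Hence its length at $x\in T_b$ is a multiple of the inseparable degree
of $K(x)|K(b)$, and this degree must be $1$.
\end{proof}

The next lemma is a version, for valuations of any rank, of the well known
fact that \'etale covers of a disc of degree less than $p$ are trivial
(cf.\ \cite{DR}). Write $\Lambda$ for $\Lambda_1$, $S$ for its variable, and
$\Lambda_C:=\Lambda\otimes_{\ca{O}}C$.

\begin{lemma}\label{split}
The ring $\Lambda_C$ is a principal ideal domain whose maximal ideals are the
$(S-s)$ with $s\in\fr{m}$. Every finite \'etale $\Lambda_C$-algebra $\ca{B}$
of rank $m<p$ is isomorphic to $\Lambda_C^m$.
\end{lemma}

\begin{proof}
Suppose that $g\in\Lambda\setminus\fr{p}$ has order $\nu$ modulo $\fr{p}$.
Then $\Lambda/g\Lambda$ is finite over $\ca{O}$ by Zariski's Main Theorem, and
it is generated by $1,\dots,S^{\nu-1}$ by Nakayama's Lemma. So $g$ divides a
monic polynomial of degree $\nu$. Reduction modulo $\fr{p}$ shows that $g$ is
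a unit times a product of factors $S-s$ with $s\in\fr{m}$.

Any nonzero $f\in\Lambda$ satisfies $hf=cg$ with $0\ne c\in\ca{O}$ and
$g,h\notin\fr{p}$. Since $\Lambda/(S-s)=\ca{O}$, we can cancel the linear
factors of $h$ one by one against $g$. So $f$ is $c$ times a unit times a
product of factors $S-s$. This proves the first assertion, and also that
$\Lambda=\Lambda_C\cap\Lambda_{\fr{p}}$.

Let $\ca{B}'$ be the integral closure of $\Lambda_{\fr{p}}$ in the total ring
of fractions of $\ca{B}$. Extensions of degree less than $p$ of a henselian
field are tame, and the value group of $\Lambda_{\fr{p}}$ is divisible. Hence
$\ca{B}'$ is finite \'etale over $\Lambda_{\fr{p}}$. Choose a basis
$e_1,\dots,e_m$ of it. The $S-s$ are units of $\Lambda_{\fr{p}}$, so we may
assume that all $e_i$ lie in $\ca{B}$.

If $\sum\Lambda_Ce_i\neq\ca{B}$, then there are $s\in\fr{m}$ and $c_i\in C$,
not all zero, with
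\[z:=(S-s)^{-1}\sum c_ie_i\in\ca{B}.\]
After scaling and renumbering, all $c_i$ lie in $\ca{O}$ and $c_1=1$.
Replacing $e_1$ by $z$ gives another basis of $\ca{B}'$ and lowers the finite
length of $\ca{B}/\sum\Lambda_Ce_i$. We thus arrive at a common basis of
$\ca{B}$ and $\ca{B}'$. Then $\ca{B}\cap\ca{B}'$ is a free $\Lambda$-algebra
on this basis, and its discriminant is a unit in
$\Lambda_C\cap\Lambda_{\fr{p}}=\Lambda$. As $\Lambda$ is strictly henselian,
this algebra is $\Lambda^m$.
\end{proof}

Call $S$ {\em infinitesimal} over $E$ if $vS>0$ and all multiples of $vS$ are
smaller than all positive elements of $vE\cup\{\infty\}$. This determines the
valuation on $\tilde E(S)$, and $\RV(E(S))$ is generated by $\RV(E)$ and
$\rv S$.

\begin{proposition}\label{generic}
Let $E$ be henselian. Let $X$, of pure dimension $r\geq1$, and $a$ be given
over $E$, with $0<m:=\mu(X,a)<p$, and let $y$ be transversal. Take $b\in E^r$
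with $\rv b=\rv y(a)$ and $\pi\in E^\times$ with $v\pi\geq vb_r$, and set
\[b(s):=(b_1,\dots,b_{r-1},b_r+\pi s).\]
Assume that $y$ is \'etale at all points of the tube above $b(s)$, for all
$s\in\fr{m}_{\tilde E}$. If $S$ is infinitesimal over $E$, then the tube has
exactly $m$ points above $b(S)$, and they are separable over $E(S)$. One of
them is rational over $E(S)^h$ if and only if the tube has an $E$-rational
point above $b$.
\end{proposition}

\begin{proof}
Take $C=\tilde E$. The valuation ring of $C(S)^h$ contains and dominates
$\Lambda$. The point $b(S)$ defines a local homomorphism
$\Lambda_r\to\Lambda$. With $R$ as in Lemma~\ref{finite}, the algebra
$R':=R\otimes_{\Lambda_r}\Lambda$ is local and finite over $\Lambda$. The
points of the tube above $b(S)$ correspond to the $\Lambda$-homomorphisms from
$R'$ to the algebraic closure of $C(S)$, since each of these is a local
homomorphism to the valuation ring.

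The closed points of $\ca{B}:=R'\otimes_{\ca{O}}C$ are the points of the tube
above the $b(s)$. By assumption and Lemma~\ref{finite}, $\ca{B}$ is finite
\'etale of rank $m$ over $\Lambda_C$. By Lemma~\ref{split} there are exactly
$m$ points above $b(S)$, their coordinates lie in
$\Lambda_C\subseteq C(S)^h$, and setting $S=0$ maps them bijectively onto
$T_b$.

This bijection commutes with the action of
$\Aut(C|E)\simeq\Aut(C(S)^h|E(S)^h)$. As $y$ is \'etale at all these points,
they are separable over $E(S)$ and $E$ respectively. So on both sides the
rational points are the fixed points.
\end{proof}

\section{An embedding theorem}\label{sectemb}

\begin{theorem}\label{emb}
Let $F|K$ be an admissible extension of transcendence degree at most $n$,
where $c(n)<p$. Let $\Omega$ be a saturated henselian extension of $K$. Then
every $\RV$-embedding $\sigma:\RV(F)\to\RV(\Omega)$ over $\RV(K)$ is induced
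by an embedding $F\to\Omega$ of valued fields over $K$.
\end{theorem}

\begin{proof}
We use induction on the transcendence degree $d$. If $d=0$, then $F|K$ is
unramified by Theorem~\ref{basis}, and Hensel's Lemma gives the embedding.

Let $d\geq1$. By saturation it suffices to show the following: given a
finitely generated $K$-subalgebra $A$ of $F$ and finitely many nonzero
$g\in A$, there is a $K$-homomorphism $A\to\Omega$ which sends each $g$ into
the class $\sigma(\rv g)$. We may assume that $F$ is the quotient field of
$A$. Since $F|K$ is separable, we may enlarge $A$ so that
$A=K[t_1,\dots,t_l]$ is \'etale over the polynomial ring $K[t_1,\dots,t_d]$
and the given $g$ are among the $t_i$.

\medskip\noindent
{\bf Step 1: a tube of bounded multiplicity.}
Let $A_e$ be the span of the monomials of degree at most $e$ in the $t_i$. For
some integer $\delta\geq1$,
\[N:=\dim_KA_e=\delta e^d/d!+O(e^{d-1}).\]
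Choose a valuation basis $u=(u_1,\dots,u_N)$ of $A_e$. It embeds $\Spec A$ as
a subvariety $V\subseteq\A^N_K$ of degree $\delta e^d$, with generic point
$u$. For large $e$, Proposition~\ref{bound} gives
\begin{equation}\label{m}
1\>\leq\>m:=\mu(V,u)\>\leq\>(d+1)!\><\>p,
\end{equation}
because $m$ is an integer. It suffices to find $x\in V(\Omega)$ with
$\rv x=\sigma(\rv u)$. Indeed, if $g=\sum c_ju_j$, then the terms of least
value do not cancel, so that $\rv(\sum c_jx_j)=\sigma(\rv g)$.

\medskip\noindent
{\bf Step 2: a projection with bounded ramification.}
The projectivized tangent cone of $V_u$ at $\one$ has pure dimension $d-1$ and
degree $m$. We cut it successively by $d$ hyperplanes, none of which contains
a component of the preceding intersection. By B\'ezout's Theorem there are at
most $m$ components at each stage. Pick a point on each, and for each point a
coordinate that does not vanish there. A nonzero polynomial of degree less
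than $p$ does not vanish at all integer tuples. Hence some integral linear
combination of these coordinates vanishes at none of the points.

In this way we obtain a transversal tuple $y=(y_1,\dots,y_d)$ for $(V,u)$
which involves only coordinates from a set $I$ with $|I|\leq dm$. We identify
$y_i$ with $y_i(u)\in F$. By Lemma~\ref{finite}~b), the generic point $u$ is
isolated in its fibre, so $y_1,\dots,y_d$ is a transcendence basis of $F|K$.
By Lemma~\ref{finite}~c), it is a separating one. Therefore,
\[J:=\Big(\prod_{j\in I}u_j\Big)\cdot
\det\Big(\frac{1}{y_i}\frac{\partial y_i}{\partial t_k}\Big)_{i,k\leq d}
\>\ne\>0.\]
There is $e_0$, independent of $e$, such that the derivations
$\partial/\partial t_k$ map $A_e$ into $A_{e+e_0}$. By the Cauchy--Binet
formula, $J$ is an integral linear combination of the elements
\[\det(\partial u_j/\partial t_k)_{j\in I',\,k\leq d}
\prod_{j\in I\setminus I'}u_j\qquad(I'\subseteq I,\ |I'|=d).\]
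So $J\in A_{(dm+1)e}$ if $e\geq de_0$. Then $J$ is a polynomial of degree at
most $dm+1$ in $u$. The subscheme $Y\subseteq V$ defined by $J$ is empty or of
pure dimension $d-1$, and $\deg Y\leq(dm+1)\delta e^d$. The morphism $y$ is
\'etale on $V^\circ\setminus Y$. As $Y$ is defined over $K$,
Proposition~\ref{bound} applies again. Together with (\ref{m}) it gives, for
large $e$,
\begin{equation}\label{muY}
\mu(Y,u)\>\leq\>d\,\big(d\,(d+1)!+1\big)\,d!\>\leq\>c(d)\><\>p.
\end{equation}
We fix such an $e$.

We can arrange that $(y_1,\dots,y_{d-1})$ is transversal for $(Y,u)$. There is
nothing to do if $\mu(Y,u)=0$. Otherwise, $(\ell_1,\dots,\ell_d)$ maps the
tangent cone of $Y_u$ finitely onto the zero set of a nonzero form $h$ in $d$
variables, of degree at most $\mu(Y,u)$. By (\ref{muY}) there are integers
$n_i$ with $h(n_1,\dots,n_{d-1},1)\neq0$. Replace $y_i$ by $y_iy_d^{-n_i}$ for
$i<d$. This has the desired effect, and it changes neither $J$ nor the
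transversality for $(V,u)$.

\medskip\noindent
{\bf Step 3: the induction hypothesis.}
Set $L:=F^h$, and let $F_0$ be the relative algebraic closure of
$K(y_1,\dots,y_{d-1})$ in $L$. By induction, $F_0$ has an embedding in
$\Omega$ which induces $\sigma$ on $\RV(F_0)$. By Lemma~\ref{lift}, it extends
to an embedding of $L$ in an algebraically closed field $\U\supseteq\Omega$
which induces $\sigma$. So we may assume that
\[L,\Omega\subseteq\U,\qquad F_0\subseteq L\cap\Omega,\qquad
\RV(L)\subseteq\RV(\Omega),\]
and that $\sigma$ is the inclusion. We have to show that $T:=T(V,u)$ has an
$\Omega$-rational point. Note that $T=T(V,u')$ for some $u'\in\Omega^N$ with
$\rv u'=\rv u$.

\medskip\noindent
{\bf Step 4: a ball without branch points.}
Consider the points $x$ of $T(Y,u)$ above $(y_1,\dots,y_{d-1})$, and let
$\Sigma$ be the set of their coordinates $y_d(x)$. By (\ref{muY}) and
Lemma~\ref{finite}~c), $\Sigma$ has fewer than $p$ elements, all separable
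algebraic over $K(y_1,\dots,y_{d-1})$. Since $L$ is henselian, $\Sigma$ is
stable under $\Aut(\tilde L|L)$.

If $\Sigma$ is empty, set $\beta:=0$. Otherwise, let $\beta$ be the arithmetic
mean of those $z\in\Sigma$ for which $v(y_d-z)$ is largest. Then $\beta$ is
separable over $L$ and fixed by $\Aut(\tilde L|L)$. So $\beta\in L$, and hence
$\beta\in F_0$. Set $\pi:=y_d-\beta\in L^\times$. The number of terms in the
mean has value $0$, whence
\[v\pi\>\geq\>v(y_d-z)\>>\>vy_d\quad\mbox{for all } z\in\Sigma.\]
In either case, $v\pi\geq vy_d$ and the ball $B:=y_d+\pi\fr{m}_{\U}$ does not
meet $\Sigma$. Thus $y$ is \'etale at all points of $T$ above
$\{(y_1,\dots,y_{d-1})\}\times B$.

Choose $\pi'\in\Omega$ with $\rv\pi'=\rv\pi$, and set
$y_d':=\beta+\pi'\in\Omega$. Then $B=y'_d+\pi'\fr{m}_{\U}$. Consequently,
Proposition~\ref{generic} applies both over $L$, with $u,y_d,\pi$, and over
$\Omega$, with $u',y'_d,\pi'$.

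\medskip\noindent
{\bf Step 5: passing from $L$ to $\Omega$.}
Take $S$ infinitesimal over $\U$ and extend $v$ to the algebraic closure of
$\U(S)$. Define $\eta$ and $S'$ by
\[\eta\>=\>y_d+\pi S\>=\>y'_d+\pi'S'.\]
Then $S'=(\pi/\pi')S+(\pi/\pi'-1)$, and the last summand lies in
$\fr{m}_{\U}$. So $\rv S'=\rv S$. Hence $S'$ is infinitesimal over $\Omega$
and
\begin{equation}\label{rvS}
\RV(L(S))\>\subseteq\>\RV(\Omega(S')).
\end{equation}
Let $T_\eta$ be the set of points of $T$ above $(y_1,\dots,y_{d-1},\eta)$.
They are algebraic over $E_0:=F_0(\eta)^h\subseteq L(S)^h\cap\Omega(S')^h$.
Since $u$ is an $L$-rational point of $T$, Proposition~\ref{generic} shows
that $|T_\eta|=m$ and that some $\xi\in T_\eta$ is rational over $L(S)^h$.

We claim that $\xi$ is rational over $\Omega(S')^h$. It is separable over this
field by Proposition~\ref{generic}. Take an automorphism of the algebraic
closure of $\Omega(S')^h$ over that field, and let $\tau$ be its restriction
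to $\tilde E_0$. We must show that $\tau\xi=\xi$.

By (\ref{rvS}), $\tau$ fixes $\RV(E_0(\xi))$ pointwise. By Theorem~\ref{ram}
there is $\tau_1\in\Aut(\tilde E_0|E_0(\xi))$ which acts on $\RV(\tilde E_0)$
as $\tau$ does. So $\tau\tau_1^{-1}$ lies in the pro-$p$ group $P$ of all
automorphisms of $\tilde E_0|E_0$ that act trivially on $\RV(\tilde E_0)$.
Therefore $\tau\xi=\tau\tau_1^{-1}\xi\in P\xi$. But $P\xi\subseteq T_\eta$ by
the definition of the tube. The cardinality of $P\xi$ is thus a power of $p$
which is at most $m<p$. Hence $\tau\xi=\xi$, which proves the claim.

Now Proposition~\ref{generic}, applied over $\Omega$, yields an
$\Omega$-rational point of $T$.
\end{proof}

\section{Characterization of $n$-extremal maximal fields}\label{sectchar}

\begin{proof}[Proof of Theorem~\ref{ake}]
In both cases $F|K$ is admissible; note that trivially valued fields are
maximal.

a): Let $\Omega$ be a saturated elementary extension of $K$. By hypothesis,
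$Fv$ embeds in $\Omega v$ over $Kv$ and $vF$ embeds in $v\Omega$ over $vK$. By
Lemma~\ref{pair} and Theorem~\ref{emb}, $F$ embeds in $\Omega$ over $K$.

b): Let $\Omega$ be a saturated elementary extension of $K((t))$ with its
$t$-adic valuation. Again $Fv$ embeds in $\Omega v$ over $K$. A finite system
of homogeneous integral linear equations and inequalities that is solvable in
$vF$ is solvable in $\mathbb{Q}$, and hence in $\Z$. So $vF$ embeds in
$v\Omega$. As before, $F$ embeds in $\Omega$ over $K$. Since
$K\ec K((t))\prec\Omega$ as fields, the assertion follows.
\end{proof}

In the two cases of the next proof, the coarsenings are chosen as in the proof
of \cite[Theorem~4.4]{AKP}.

\begin{theorem}\label{suff}
Let $\ca{K}=(K,\Gamma,\bk;v)$ be a nontrivially valued maximal field with
$c(n)<p$. If $\Gamma$ is a $\Z$-group, or if $\Gamma$ is divisible and $\bk$
is large, then $\ca{K}$ is $n$-extremal.
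\end{theorem}

\begin{proof}
Take $f\in K[X_1,\dots,X_n]$ and suppose that
$W:=\{v(f(a)):a\in\ca{O}_K^n\}$ has no largest element. In particular,
$\infty\notin W$. Let $(K^*,\Gamma^*,\bk^*;v)$ be a saturated elementary
extension of $\ca{K}$, and let $W^*\subseteq\Gamma^*$ be the corresponding set
over $K^*$.

\medskip\noindent
{\bf Claim:} $W$ is definable with parameters in the ordered group $\Gamma$.

Take $\gamma=v(f(a))\in W^*$, where $a\in\ca{O}_{K^*}^n$. Let
$\gamma'\in\Gamma^*$ have the same type as $\gamma$ over $\Gamma$ in the
language of ordered groups. The extension $F:=K(a)$ of $K$ is admissible. By
saturation there is an embedding $vF\to\Gamma^*$ over $\Gamma$ that sends
$\gamma$ to $\gamma'$. By Lemma~\ref{pair} and Theorem~\ref{emb}, it is
induced by an embedding $F\to K^*$ over $K$. The image of $a$ shows that
$\gamma'\in W^*$. Thus membership in the definable set $W^*$ depends only on
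the type over $\Gamma$ in the language of ordered groups. The claim follows by
compactness.

\medskip\noindent
\underline{Case 1}: $W$ is cofinal in $\Gamma$.
Choose $a\in\ca{O}_{K^*}^n$ with $v(f(a))>\Gamma$, and set $F:=K(a)$. Let $w$
be the coarsening of $v$ on $F$ given by the convex hull of $\Gamma$ in $vF$.
It is trivial on $K$. With the valuation induced by $v$, the field $Fw$ is an
extension of $\ca{K}$ of transcendence degree at most $n$. Its value group
lies in $\Gamma^*$ and its residue field in $\bk^*$. The residue $aw$ is a
zero of $f$ with coordinates in its valuation ring. By Theorem~\ref{ake}~a),
$\infty\in W$, a contradiction.

\medskip\noindent
\underline{Case 2}: $W$ is bounded above in $\Gamma$.
In a $\Z$-group, a nonempty definable set that is bounded above has a largest
element. So by the claim, $\Gamma$ is divisible and $\bk$ is large. By the
claim and o-minimality, $W$ has a supremum $\gamma\in\Gamma$. Choose
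$a\in\ca{O}_{K^*}^n$ with $\gamma-\varepsilon<v(f(a))<\gamma$ for all positive
$\varepsilon\in\Gamma$, and set $F:=K(a)$. Let $w$ be the coarsening of $v$ on
$F$ given by the largest convex subgroup of $vF$ that meets $\Gamma$ only in
$0$. Then $(F,w)$ is an extension of $\ca{K}$, the coordinates of $a$ lie in
its valuation ring, and $w(f(a))=\gamma$.

The extension $Fw|\bk$ has transcendence degree at most $n$. The valuation
induced by $v$ on $Fw$ is trivial on $\bk$ and has residue field
$Fv\subseteq\bk^*$. By Theorem~\ref{ake}~b), $\bk\ec Fw$. Also $\Gamma\ec wF$,
as $\Gamma$ is divisible and nontrivial. By Theorem~\ref{ake}~a),
$\ca{K}\ec(F,w)$. Hence $\gamma\in W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Sufficiency is Theorem~\ref{suff}. Necessity is proved in
\cite[Section~3]{AKP}: if $\Gamma$ is neither divisible nor a $\Z$-group, a
polynomial in two variables without a largest value is exhibited there; and if
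$\ca{K}$ is henselian, $\Gamma$ is nontrivial and divisible and $\bk$ is not
large, one in three variables is exhibited.

Finally, suppose that $\ca{K}$ is existentially closed in a maximal immediate
extension $M$. For $c\in K$, the existence of an integral tuple $a$ with
$v(f(a))=vc$ is an existential statement. So $f$ takes the same values on
$\ca{O}_K^n$ as on $\ca{O}_M^n$, and sufficiency descends from $M$ to $K$. As
$\ca{K}$ is henselian, necessity holds as before.
\end{proof}

\section{Additive polynomials}\label{sectadd}

In this section, $\ca{K}=(K,\Gamma,\bk;v)$ is a maximal field of any
characteristic $p>0$, and $(K^*,\Gamma^*,\bk^*;v)$ is a saturated elementary
extension. A {\em $p$-polynomial} is a $K$-linear combination of $1$ and the
monomials $X_i^{p^j}$.

We use the fixed point theorem of Prie\ss-Crampe \cite{PC}: a map from a
nonempty spherically complete ultrametric space to itself that strictly
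decreases all nonzero distances has a fixed point.

\begin{proposition}\label{dominate}
For all $a^*\in(K^*)^n$ and $e\geq1$ there is $a\in K^n$ such that
$v(h(a))\geq v(h(a^*))$ for every $p$-polynomial $h$ of degree at most $p^e$.
\end{proposition}

\begin{proof}
Let $U_e\subseteq K^*$ be the $K$-span of $1$ and the $(a_i^*)^{p^j}$ with
$j\leq e$. We will construct a $K$-linear map $\varphi:U_e\to K$ such that
\begin{equation}\label{phi}
\varphi(1)=1,\qquad v\varphi(g)\geq vg\ \ (g\in U_e),\qquad
\varphi(g^p)=\varphi(g)^p\ \ (g\in U_{e-1}).
\end{equation}
Then $a_i:=\varphi(a_i^*)$ satisfies $h(a)=\varphi(h(a^*))$, which proves the
proposition.

Choose a valuation basis $1=b_0,b_1,\dots,b_r$ of $U_{e-1}$. By
Lemma~\ref{frob} and Theorem~\ref{basis}, the elements $u_i:=b_i^p$ can be
completed to a valuation basis $u_0,\dots,u_s$ of $U_e$. By scaling we may
assume that each $b_i$ and each $u_j$ has value $0$ or a value outside
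$\Gamma$.

Since $\bk\ec\bk^*$, there is a $\bk$-algebra homomorphism $\theta$ from
$\bk[\bar u_j:vu_j=0]$ to $\bk$. Define a linear map $\varphi_0:U_e\to K$ as
follows. If $vu_j=0$, let $\varphi_0(u_j)\in\ca{O}_K$ have residue
$\theta(\bar u_j)$, with $\varphi_0(1)=1$. If $vu_j\notin\Gamma$, let
$\varphi_0(u_j)=0$. Then $v\varphi_0(g)\geq vg$ for all $g\in U_e$. For
$g\ne0$ with $vg\notin\Gamma$, the inequality is necessarily strict. For
$vg=0$, the residue of $\varphi_0(g)$ is $\theta(\bar g)$. Applying this to
$b_i$ and $u_i$, we find in both cases that
\begin{equation}\label{start}
v\big(\varphi_0(b_i)^p-\varphi_0(u_i)\big)>vu_i\qquad(1\leq i\leq r).
\end{equation}

For linear maps $\varphi,\psi:U_e\to K$, set
\[\omega(\varphi,\psi):=\min_j\big(v(\varphi(u_j)-\psi(u_j))-vu_j\big)
\in\Gamma^*\cup\{\infty\}.\]
This is an ultrametric, written like a valuation, and
$v(\varphi(g)-\psi(g))\geq vg+\omega(\varphi,\psi)$ for all $g\in U_e$. Let
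$\Phi$ be the set of all $\varphi$ with $\omega(\varphi,\varphi_0)>0$ that
agree with $\varphi_0$ on $u_0$ and on $u_{r+1},\dots,u_s$. Its members
satisfy the first two conditions of (\ref{phi}).

In the coordinates $\varphi(u_1),\dots,\varphi(u_r)$, the balls of $\Phi$ are
products of cosets of $\ca{O}_K$-submodules of $K$. Between any two strictly
nested such cosets lies a closed ball of $K$. Since $K$ is spherically
complete, every chain of such cosets has nonempty intersection. So $\Phi$ is
spherically complete.

For $\varphi\in\Phi$ define $\Theta\varphi$ by
$(\Theta\varphi)(u_i):=\varphi(b_i)^p$ for $1\leq i\leq r$, leaving the images
of the other $u_j$ unchanged. As the Frobenius is additive,
\[\omega(\Theta\varphi,\Theta\psi)\>\geq\>p\,\omega(\varphi,\psi).\]
Together with (\ref{start}), this shows that $\Theta$ maps $\Phi$ to itself
and is strictly contracting there. Let $\varphi$ be a fixed point. Then
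$\varphi(b_i^p)=\varphi(b_i)^p$ for $0\leq i\leq r$, which gives the third
condition of (\ref{phi}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{add}]
Consider any family of conditions $v(f(x)-c_i)\geq\gamma_i$, with $c_i\in K$
and $\gamma_i\in\Gamma\cup\{\infty\}$, which is finitely satisfiable in $D^n$.
By saturation it has a solution $a^*$ over $K^*$, which we take integral if
$D=\ca{O}_v$. Apply Proposition~\ref{dominate} with $p^e\geq\deg f$. Since the
$X_j$ and the $f-c_i$ are $p$-polynomials, we obtain a solution in $D^n$.

A nest of balls in $f(D^n)$ is such a family, so $f(D^n)$ is spherically
complete. For the last assertion, take all $c_i$ equal to $c$ and let
$\gamma_i$ run through the values $v(f(a)-c)$ with $a\in D^n$.
\end{proof}

\section{Some further results}\label{further}

Anscombe and Kuhlmann ask in \cite{AK} whether an imperfect field in which the
images of all additive polynomials have the optimal approximation property can
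fail to be extremal. The lexicographic product $\Z\times\Z$ is neither
divisible nor a $\Z$-group. So Theorem~\ref{add} and
\cite[Theorem~1.2]{AKP} give the answer:

\begin{corollary}
For every prime $p$, the field $\F_p((t^{\Z\times\Z}))$ is imperfect and not
extremal, and the images of all additive polynomials over it have the optimal
approximation property.
\end{corollary}

An {\em $\exists_n$-sentence} has the form $\exists x_1\dots\exists x_n\,\psi$
with $\psi$ quantifier free. We use the language of valued fields with a
constant for $t$. Anscombe and Fehm \cite{AF} proved that the
$\exists_3$-theory of $\F_q((t))$ is decidable, and they treated larger $n$
under fragments of (R4). In large characteristic no hypothesis is needed.

\begin{corollary}
If $q$ is a power of a prime $p>c(n)$, then the set of $\exists_n$-sentences
true in $(\F_q((t)),v_t,t)$ is decidable.
\end{corollary}

\begin{proof}
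Consider the recursive axiom system for henselian fields of characteristic $p$
with residue field $\F_q$ in which $vt$ is the smallest positive value. It
suffices to show that every saturated model $M$ satisfies the same
$\exists_n$-sentences as $K:=\F_q((t))$.

The field $M$ contains $\F_q(t)^h$, which is existentially closed in $K$ as a
valued field \cite[Theorem~5.12]{Ku16}. So we may assume that $K\subseteq M$.
Any $n$ elements of $M$ generate an extension $F|K$ with $Fv=\F_q$. A finitely
generated subgroup of $vF$ containing $vt$ is a lexicographic product
$G\times\Z vt$, and so it lies in the $\Z$-group
$(G\otimes\mathbb{Q})\times\Z vt$. Hence $vK\ec vF$, and $K\ec F$ by
Theorem~\ref{ake}~a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADF} S.~Anscombe, P.~Dittmann and A.~Fehm, {\em Axiomatizing the
existential theory of $\F_q((t))$}, Algebra Number Theory {\bf 17} (2023).

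\bibitem{AF} S.~Anscombe and A.~Fehm, {\em Existential fragments of theories
of henselian valued fields}, arXiv:2601.17395.

\bibitem{AK} S.~Anscombe and F.-V.~Kuhlmann, {\em Notes on extremal and tame
valued fields}, J. Symb. Log. {\bf 81} (2016); arXiv:1407.3759.

\bibitem{AKP} S.~Azgin, F.-V.~Kuhlmann and F.~Pop, {\em Characterization of
extremal valued fields}, Proc. Amer. Math. Soc. {\bf 140} (2012);
arXiv:1005.5523.

\bibitem{CP} V.~Cossart and O.~Piltant, {\em Resolution of singularities of
arithmetical threefolds}, J. Algebra {\bf 529} (2019).

\bibitem{CKR} P.~Cubides Kovacsics, F.-V.~Kuhlmann and A.~Rzepka, {\em On
valuation independence and defectless extensions of valued fields}, J. Algebra
{\bf 555} (2020).

\bibitem{Cu} S.~D.~Cutkosky, {\em Resolution of singularities for 3-folds in
positive characteristic}, Amer. J. Math. {\bf 131} (2009).

\bibitem{DK} L.~van den Dries and F.-V.~Kuhlmann, {\em Images of additive
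polynomials in $\F_q((t))$ have the optimal approximation property}, Canad.
Math. Bull. {\bf 45} (2002).

\bibitem{Du} S.~Durhan, {\em Additive polynomials over perfect fields}, in:
Valuation Theory in Interaction, Eur. Math. Soc., 2014.

\bibitem{DR} B.~Dwork and P.~Robba, {\em On natural radii of $p$-adic
convergence}, Trans. Amer. Math. Soc. {\bf 256} (1979).

\bibitem{EP} A.~J.~Engler and A.~Prestel, {\em Valued Fields}, Springer, 2005.

\bibitem{EGA} A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie
alg\'ebrique IV}, parts 3 and 4, Publ. Math. IH\'ES {\bf 28} (1966) and
{\bf 32} (1967).

\bibitem{Ka} I.~Kaplansky, {\em Maximal fields with valuations}, Duke Math. J.
{\bf 9} (1942).

\bibitem{KK} H.~Knaf and F.-V.~Kuhlmann, {\em Large imperfect fields are
existentially closed in function fields after finite constant extension},
arXiv:2606.01310.

\bibitem{Ku94} F.-V.~Kuhlmann, {\em Quantifier elimination for henselian
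fields relative to additive and multiplicative congruences}, Israel J. Math.
{\bf 85} (1994).

\bibitem{Ku01} F.-V.~Kuhlmann, {\em Elementary properties of power series
fields over finite fields}, J. Symb. Log. {\bf 66} (2001).

\bibitem{Ku04} F.-V.~Kuhlmann, {\em On places of algebraic function fields in
arbitrary characteristic}, Adv. Math. {\bf 188} (2004).

\bibitem{Ku16} F.-V.~Kuhlmann, {\em The algebra and model theory of tame
valued fields}, J. Reine Angew. Math. {\bf 719} (2016).

\bibitem{Ku25} F.-V.~Kuhlmann, {\em Model theory of tame valued fields and
beyond: recent developments and open questions}, arXiv:2512.06386.

\bibitem{Pop} F.~Pop, {\em Embedding problems over large fields}, Ann. of
Math. {\bf 144} (1996).

\bibitem{PC} S.~Prie\ss-Crampe, {\em Der Banachsche Fixpunktsatz f\"ur
ultrametrische R\"aume}, Results Math. {\bf 18} (1990).

\bibitem{Te} M.~Temkin, {\em Inseparable local uniformization}, J. Algebra
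{\bf 373} (2013).

\end{thebibliography}

\end{document}
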